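\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\secref}[1]{Section \ref{#1}}

\title{The Full Moduli Space Metric and Chaotic Scattering\\
of Two Noncommutative U($N$) Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the noncommutative ADHM constraints at charge two for every gauge group U$(N)$, $N\ge2$, and obtain the metric and dyonic potential in closed form on the full $8N$-dimensional moduli space. For U$(2)$ these were previously known only on a six-dimensional submanifold. We then prove that head-on scattering in the Manton approximation is chaotic for every non-zero value of the noncommutativity: the initial relative orientations that separate right-angled from collinear scattering form a Cantor set. The geodesic flow has positive topological entropy, and chaotic bound orbits survive the addition of a small Higgs expectation value and electric charge.
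\end{abstract}

\noindent\textbf{Keywords:} instantons, noncommutative, ADHM, moduli space, chaotic scattering

\section{Introduction}
Instantons are the particle-like solitons of $5$d super-Yang-Mills theory, where they represent D0-branes bound to D4-branes. At low speeds their motion is modelled by geodesics on the moduli space of static solutions \cite{Manton}. A Higgs expectation value adds a potential to this motion, and the instantons may then carry electric charge \cite{LambertTong}. On ordinary $\mathbb{R}^{4}$ the moduli space is singular where an instanton has zero size. On noncommutative $\mathbb{R}^{4}$ the ADHM constraints \cite{ADHM} acquire a Fayet-Iliopoulos term $\zeta$, and the singularities are resolved \cite{NekrasovSchwarz}.

Interactions first appear at charge two. In the commutative theory the constraints were solved for SU$(2)$ in \cite{CWS} and for U$(N)$ in \cite{Pomeroy}, and the SU$(2)$ metric and dynamics are described in \cite{Osborn,AllenSmith}. In the noncommutative theory, the relative moduli space of two U$(1)$ instantons is Eguchi-Hanson \cite{LeeTongYi}, and their head-on collisions are right-angled \cite{Hamanaka}. The non-Abelian problem was taken up by Iskauskas and Smith \cite{IS}, who considered a six-dimensional geodesic submanifold of the $16$-dimensional U$(2)$ moduli space and studied scattering on it numerically. Smith, Robson and Farrow \cite{SRF} later found an error in the ADHM data of \cite{IS}. They gave a corrected solution, metric and potential on the submanifold, but were unable to solve the constraints away from it. To our knowledge, the full problem has remained open.

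In this paper we solve it, for all $N\ge2$. The usual strategy is to keep the separation of the instantons as a free parameter and to solve for the off-diagonal entries of the position matrices. We instead solve for the whole traceless part of those matrices. The non-Abelian constraints then say that one real $3\times3$ matrix is the cofactor matrix of another, and this relation is easily inverted. The matrix in question is built from bilinears in the fundamental ADHM data. Such bilinears are familiar from the large-$N$ instanton calculus \cite{Dorey}, where the constraints are solved in the opposite direction; at charge two that method requires $N\ge4$.

We also obtain exact results on the dynamics. We show that a family of head-on collisions of minimal-size instantons is described by geodesics on the surface $xy=\cos\varphi$ in Euclidean $\mathbb{R}^{3}$. This surface is negatively curved, which allows us to determine the structure of the scattering completely. The instantons may collide, separate and collide again any number of times, and the direction in which they finally leave depends on their initial relative orientation in a fractal manner. The coding of geodesics that we use goes back to Hadamard and Morse \cite{Hadamard,Morse}, and was applied to Coulomb scattering in \cite{KleinKnauf}. Numerical evidence of chaos in monopole scattering was given in \cite{TempleRaston}. All of our dynamical statements are proved analytically, and concern motion on the moduli space rather than the full field theory.

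The paper is arranged as follows. \secref{sec:Prelim} fixes our conventions. In \secref{sec:Construction} we find all charge two solutions, give $8N$ free coordinates on a dense open set, and calculate the metric. \secref{sec:Scattering} treats head-on collisions and bound orbits. In \secref{sec:Dyonic} we calculate the potential and show that the chaotic orbits persist for dyonic instantons. We close in \secref{sec:Summary} with some open questions.

\section{The construction of instantons}\label{sec:Prelim}
In this section, we recall the description of the moduli space as a hyperK\"ahler quotient. A detailed account, including its relation to the field theory, can be found in \cite{Dorey}.

\subsection{The ADHM data}
The data for two U$(N)$ instantons are complex $2\times2$ matrices $B_{1},B_{2}$, a $2\times N$ matrix $I$ and an $N\times2$ matrix $J$, subject to
\begin{equation}\label{eq:ADHM}
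[B_{1},B_{2}]+IJ=0,\qquad
[B_{1},B_{1}^{\dagger}]+[B_{2},B_{2}^{\dagger}]+II^{\dagger}-J^{\dagger}J=\zeta\,1_{2}.
\end{equation}
We take $\zeta>0$ and $N\ge2$; our $\zeta$ agrees with that of \cite{IS} up to normalisation. We collect the fundamental data into the $2\times2N$ matrix $q=(I,\,J^{\dagger})$, and write $\|A\|^{2}=\tr AA^{\dagger}$. The gauge group U$(2)$ of the ADHM data acts by $B_{i}\to gB_{i}g^{\dagger}$ and $q\to gq$.

We will use the following known facts. The solutions of \eqref{eq:ADHM} form a smooth manifold $\cN$ on which U$(2)$ acts freely, and the moduli space $\cM=\cN/\text{U}(2)$ is a real-analytic manifold of dimension $8N$ \cite{Nakajima}. It is connected \cite{CrawleyBoevey}.

\subsection{Motion on the moduli space}
Up to an overall constant, which we omit, the metric on $\cM$ is obtained by restricting the flat metric
\begin{equation}\label{eq:Flat}
\ud s^{2}_{\text{flat}}=\|\ud B_{1}\|^{2}+\|\ud B_{2}\|^{2}+\|\ud q\|^{2}
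\end{equation}
to $\cN$ and projecting orthogonally to the gauge orbits. A curve in $\cN$ that is orthogonal to these orbits is called horizontal. Horizontal geodesics of $\cN$ project to geodesics of $\cM$.

A Higgs expectation value $v=\diag(v_{1},\dots,v_{N})$ defines a Killing vector $K$ on $\cM$, given by $\delta B_{i}=0$ and $\delta q=iq\Phi$ with $\Phi=v\oplus v$. The low energy Lagrangian is \cite{LambertTong,Dorey}
\begin{equation}\label{eq:Lag}
L=\tfrac12 g_{rs}\dot z^{r}\dot z^{s}-V,\qquad V=\tfrac12 g_{rs}K^{r}K^{s}.
\end{equation}

\section{Two noncommutative U($N$) instantons}\label{sec:Construction}
In this section, we rewrite the constraints as a cofactor equation, solve it, and calculate the metric. Dot and cross products of complex vectors are always bilinear, and $\sigma=(\sigma_{1},\sigma_{2},\sigma_{3})$ denotes the Pauli matrices.

\subsection{The charge two data}
We separate the centre of mass $(Z_{1},Z_{2})\in\mathbb{C}^{2}$ by writing
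\begin{equation}\label{eq:Bparam}
B_{1}=\frac{Z_{1}+(\xi_{1}-i\xi_{2})\cdot\sigma}{\sqrt2},\qquad
B_{2}=\frac{Z_{2}+(-\xi_{3}+i\xi_{0})\cdot\sigma}{\sqrt2},
\end{equation}
with $\xi_{0},\dots,\xi_{3}\in\mathbb{R}^{3}$. The traces of \eqref{eq:ADHM} involve only $q$:
\begin{equation}\label{eq:Trace}
\tr IJ=0,\qquad\|I\|^{2}-\|J\|^{2}=2\zeta .
\end{equation}
When these hold, we may define three real vectors $m_{1},m_{2},m_{3}$ by
\begin{equation}\label{eq:Mdef}
IJ=(m_{1}-im_{2})\cdot\sigma,\qquad II^{\dagger}-J^{\dagger}J=\zeta+2m_{3}\cdot\sigma .
\end{equation}
Using $[a\cdot\sigma,b\cdot\sigma]=2i(a\times b)\cdot\sigma$, the traceless parts of \eqref{eq:ADHM} become
\begin{equation}\label{eq:Rows}
m_{1}=\xi_{2}\times\xi_{3}+\xi_{1}\times\xi_{0},\quad
m_{2}=\xi_{3}\times\xi_{1}+\xi_{2}\times\xi_{0},\quad
m_{3}=\xi_{1}\times\xi_{2}+\xi_{3}\times\xi_{0}.
\end{equation}

Let $M=M(q)$ be the $3\times3$ matrix with rows $m_{1},m_{2},m_{3}$. We denote its columns by $M_{a}$, and identify $\mathbb{R}^{3}$ with the imaginary quaternions, with basis $e_{1},e_{2},e_{3}$. The $a$-th components of the $\xi_{\mu}$ form a quaternion
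\begin{equation*}
X_{a}=\xi_{0}^{a}+\xi_{1}^{a}e_{1}+\xi_{2}^{a}e_{2}+\xi_{3}^{a}e_{3},\qquad a=1,2,3,
\end{equation*}
and, read column by column, \eqref{eq:Rows} is
\begin{equation}\label{eq:Columns}
\im(\bar X_{c}X_{b})=M_{a},\qquad(a,b,c)\text{ a cyclic permutation of }(1,2,3).
\end{equation}
Thus \eqref{eq:ADHM} is equivalent to \eqref{eq:Trace} and \eqref{eq:Columns}. The gauge group acts on the index $a$ by rotations.

\subsection{Solving the constraints}\label{subsec:Solve}
Given any three quaternions $X_{a}$, there is a unit quaternion $u$ orthogonal to all of them. The quaternions $Y_{a}=\bar uX_{a}$ are then imaginary, and form the columns of a real $3\times3$ matrix $Y$. Since $\bar X_{c}X_{b}=\bar Y_{c}Y_{b}$, the constraints \eqref{eq:Columns} read $Y_{b}\times Y_{c}=M_{a}$, that is
\begin{equation}\label{eq:Cof}
\operatorname{cof}Y=M .
\end{equation}
If $Y$ is invertible then $\operatorname{cof}Y=(\det Y)(Y^{\mathrm T})^{-1}$ and $\det M=(\det Y)^{2}>0$. If it is not, then its cofactor matrix has rank at most one. Hence data $q$ satisfying \eqref{eq:Trace} extend to a solution only in the following three cases.
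\begin{itemize}
\item $\det M>0$. Replacing $(u,Y)$ by $(-u,-Y)$ if necessary, we may take $\det Y>0$. Then \eqref{eq:Cof} has exactly one solution, and
\begin{equation}\label{eq:Solution}
\boxed{\;X_{a}=uY_{a},\qquad Y=\sqrt{\det M}\,(M^{\mathrm T})^{-1},\qquad|u|=1.\;}
\end{equation}
Every unit quaternion $u$ gives a solution, and different $u$ give different solutions.
\item $M$ has rank one. A gauge rotation sets $M_{1}=M_{2}=0$. As $M_{3}\neq0$, the quaternions $X_{1}$ and $X_{2}$ are linearly independent over $\mathbb{R}$, while $X_{3}$ must be a real multiple of each. The solutions are therefore
\begin{equation*}
X_{3}=0,\qquad X_{2}=X_{1}\left(\lambda-\frac{M_{3}}{|X_{1}|^{2}}\right),\qquad X_{1}\neq0,\quad\lambda\in\mathbb{R}.
\end{equation*}
\item $M=0$. The solutions are the triples $X_{a}$ that are real multiples of a single quaternion.
\end{itemize}
This lists all solutions of \eqref{eq:ADHM}.

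It remains to solve \eqref{eq:Trace} and fix the gauge. Suppose that the leftmost $2\times2$ block $I'$ of $I$ is invertible. By polar decomposition, exactly one gauge transformation makes $I'$ positive and Hermitian. We may then write
\begin{equation}\label{eq:Chart}
I=\rho\begin{pmatrix}1+n\cdot\sigma&\;h\end{pmatrix},\qquad
J=\begin{pmatrix}j_{0}+j\cdot\sigma\\ \tilde h\end{pmatrix},
\end{equation}
where $\rho>0$, $n\in\mathbb{R}^{3}$ with $|n|<1$, $j_{0}\in\mathbb{C}$, $j\in\mathbb{C}^{3}$, and $h$, $\tilde h$ are complex matrices of sizes $2\times(N-2)$ and $(N-2)\times2$. The conditions \eqref{eq:Trace} are solved by
\begin{equation}\label{eq:ChartSol}
j_{0}=-n\cdot j-\tfrac12\tr(h\tilde h),\qquad
\rho^{2}=\frac{2\zeta+\|J\|^{2}}{2+2|n|^{2}+\|h\|^{2}} .
\end{equation}
The parameters $(Z,u,n,j,h,\tilde h)$ are now free, apart from the open conditions $|n|<1$ and $\det M>0$, and no gauge freedom remains. They number $4+3+3+6+8(N-2)=8N$, and are smooth coordinates on the open subset of $\cM$ on which $\det M\,|\det I'|^{2}\neq0$.

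This subset is not empty. For $h=\tilde h=0$ and
\begin{equation*}
I'=\begin{pmatrix}\sqrt{2\zeta}&0\\0&\sqrt{\zeta/2}\end{pmatrix},\qquad
j_{0}+j\cdot\sigma=\begin{pmatrix}0&0\\ \sqrt{\zeta/2}&0\end{pmatrix},
\end{equation*}
the conditions \eqref{eq:Trace} hold and $M=\frac{\zeta}{4}1_{3}$. The function $\det M\,|\det I'|^{2}$ is gauge invariant and real-analytic, and $\cM$ is connected, so its zero set is nowhere dense and has measure zero. \emph{Equations \eqref{eq:Solution}--\eqref{eq:ChartSol} therefore parametrise a dense open subset of $\cM$ of full measure, covering each of its points exactly once.}

\subsection{The metric}
An infinitesimal gauge transformation acts by
\begin{equation*}
\delta q=i(\epsilon_{0}+\epsilon\cdot\sigma)q,\qquad\delta\xi_{\mu}=-2\,\epsilon\times\xi_{\mu}.
\end{equation*}
We define
\begin{equation}\label{eq:RwG}
R=\|q\|^{2},\qquad w=\tr(\sigma qq^{\dagger}),\qquad G_{ab}=\re(\bar X_{a}X_{b}),
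\end{equation}
and the one-forms
\begin{equation}\label{eq:Thetas}
\theta_{0}=\im\tr(\ud q\,q^{\dagger}),\qquad
\theta=\im\tr(\sigma\,\ud q\,q^{\dagger})-2\sum_{\mu}\xi_{\mu}\times\ud\xi_{\mu}.
\end{equation}
In the flat metric, the inner product of the gauge transformation with a general variation is $\epsilon_{0}\theta_{0}+\epsilon\cdot\theta$. Its squared norm is
\begin{equation*}
R(\epsilon_{0}^{2}+|\epsilon|^{2})+2\epsilon_{0}\,\epsilon\cdot w+4\epsilon^{\mathrm T}(\tr G-G)\epsilon
=R\left(\epsilon_{0}+\frac{\epsilon\cdot w}{R}\right)^{2}+\epsilon^{\mathrm T}\Lambda\epsilon,
\end{equation*}
where
\begin{equation}\label{eq:Lambda}
\Lambda=(R+4\tr G)1_{3}-4G-\frac{ww^{\mathrm T}}{R}.
\end{equation}
We have $R\ge2\zeta$, and $\Lambda$ is positive definite because the gauge action is free. Subtracting the projection onto the gauge orbit gives
\begin{equation}\label{eq:General}
\ud s^{2}=|\ud Z|^{2}+\|\ud q\|^{2}+\sum_{a}|\ud X_{a}|^{2}-\frac{\theta_{0}^{2}}{R}-\Theta^{\mathrm T}\Lambda^{-1}\Theta,
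\qquad\Theta=\theta-\frac{w\,\theta_{0}}{R}.
\end{equation}
This holds at every point of $\cM$, and so applies to each of the three cases above.

We now eliminate $X$ using \eqref{eq:Solution}. Let $\omega=\bar u\,\ud u$, which is imaginary, and let
\begin{equation}\label{eq:EP}
E=M^{-1}\ud M,\qquad P=\tfrac12(\tr E)1_{3}-E^{\mathrm T},\qquad G=Y^{\mathrm T}Y=\det M\,(M^{\mathrm T}M)^{-1}.
\end{equation}
For a $3\times3$ matrix $A$, we write $[A]$ for the vector $[A]_{a}=\epsilon_{abc}A_{bc}$, so that $[P]=[E]$. Differentiating \eqref{eq:Solution} gives
\begin{equation*}
\ud Y=YP,\qquad\bar u\,\ud X_{a}=-\omega\cdot Y_{a}+\ud Y_{a}+\omega\times Y_{a}.
\end{equation*}
By \eqref{eq:Cof}, $\sum_{a}Y_{a}\times\ud Y_{a}=\sum_{a,b}(Y_{a}\times Y_{b})P_{ba}=-M[E]$. It follows that
\begin{align*}
\sum_{a}|\ud X_{a}|^{2}&=\tr(P^{\mathrm T}GP)+|\omega|^{2}\tr G-2\,\omega\cdot M[E],\\
\sum_{\mu}(\xi_{\mu}\times\ud\xi_{\mu})_{a}&=\epsilon_{abc}\,Y_{b}\cdot(\ud Y_{c}+\omega\times Y_{c})=[GP]_{a}-2\,\omega\cdot M_{a}.
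\end{align*}
The metric on the full moduli space is therefore
\begin{equation}\label{eq:Metric}
\boxed{\begin{aligned}
\ud s^{2}={}&|\ud Z|^{2}+\|\ud q\|^{2}-\frac{\theta_{0}^{2}}{R}+\tr(P^{\mathrm T}GP)+|\omega|^{2}\tr G-2\,\omega\cdot M[E]-\Theta^{\mathrm T}\Lambda^{-1}\Theta,\\
\Theta={}&\im\tr(\sigma\,\ud q\,q^{\dagger})-\frac{w\,\theta_{0}}{R}-2[GP]+4M^{\mathrm T}\omega ,
\end{aligned}}
\end{equation}
with $q$ given by \eqref{eq:Chart} and \eqref{eq:ChartSol}. No constraint is left to be solved. The only inverses are those of two $3\times3$ matrices, and the only square root is the one defining $\rho$.

\subsection{The gauge group U($2$)}
For $N=2$ the matrices $h$ and $\tilde h$ are absent, and the $16$ coordinates are $(Z,u,n,j)$. Multiplying out the Pauli matrices, the quantities that enter \eqref{eq:Metric} are
\begin{equation}\label{eq:U2}
\begin{aligned}
j_{0}&=-n\cdot j,\qquad\rho^{2}=\frac{\zeta+|j|^{2}+|j_{0}|^{2}}{1+|n|^{2}},\\
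m_{1}-im_{2}&=\rho\,(j+j_{0}n+i\,n\times j),\\
m_{3}&=\rho^{2}n-\re(\bar j_{0}j)-\tfrac{i}{2}\,\bar j\times j,\\
R&=4\rho^{2}(1+|n|^{2})-2\zeta,\qquad w=8\rho^{2}n-4m_{3},\\
\|\ud q\|^{2}&=2\left(\ud\rho^{2}+|\ud(\rho n)|^{2}+|\ud j_{0}|^{2}+|\ud j|^{2}\right),\\
\theta_{0}&=2\im(j_{0}\,\ud\bar j_{0}+j\cdot\ud\bar j),\\
\im\tr(\sigma\,\ud q\,q^{\dagger})&=2\rho^{2}\,\ud n\times n+2\im(j_{0}\,\ud\bar j+j\,\ud\bar j_{0})+2\re(\ud\bar j\times j).
\end{aligned}
\end{equation}
Here $\ud\rho^{2}$ means $(\ud\rho)^{2}$. Together, \eqref{eq:Metric} and \eqref{eq:U2} give the $16$-dimensional metric sought in \cite{IS,SRF}.

\subsection{Limits of the metric}
Two limits provide checks on the result. The commutative SU$(2)$ data of \cite{CWS,AllenSmith} consist of quaternions $v_{1},v_{2}$ in $q$ and quaternions $\tau,\sigma$ in a symmetric position matrix. (In this paragraph only, we use the notation of \cite{AllenSmith}.) In our variables, $X_{2}=0$ and the matrices $qq^{\dagger}$ and $\ud q\,q^{\dagger}$ are real. Then $\theta_{0}=\Theta_{1}=\Theta_{3}=0$, and the interaction term in \eqref{eq:General} reduces to $-\theta_{2}^{2}/\Lambda_{22}$ with
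\begin{equation*}
\Lambda_{22}=R+4\tr G=2\left(|v_{1}|^{2}+|v_{2}|^{2}+4|\tau|^{2}+4|\sigma|^{2}\right).
\end{equation*}
This is twice the denominator $N_{A}$ of \cite{AllenSmith}.

Note that $X_{2}=0$ forces $\det M=0$. The commutative SU$(2)$ limit must therefore be taken in \eqref{eq:General} rather than in \eqref{eq:Metric}. The complex submanifold of \cite{SRF}, on which the $X_{a}$ lie in a plane, also has $\det M=0$. For $\zeta>0$, solutions of either kind are nowhere dense: a generic noncommutative solution has three independent $X_{a}$.

For large separation, choose the gauge in which the $X_{a}$ are orthogonal, and let $r=|X_{3}|\to\infty$ with $q$ bounded. Then \eqref{eq:Columns} gives $X_{1},X_{2}=O(r^{-1})$ and $M_{3}=O(r^{-2})$, so each row $q_{i}$ of $q$ satisfies the one-instanton constraints up to $O(r^{-2})$. Since $\Lambda_{11}$ and $\Lambda_{22}$ equal $4r^{2}+O(1)$, only the diagonal gauge transformations contribute at leading order, and
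\begin{equation*}
\ud s^{2}\to|\ud Z|^{2}+|\ud X_{3}|^{2}+\sum_{i=1}^{2}\left(\|\ud q_{i}\|^{2}-\frac{(\im\,\ud q_{i}\,q_{i}^{\dagger})^{2}}{\|q_{i}\|^{2}}\right).
\end{equation*}
Each term in the sum is the one-instanton metric on $T^{*}\mathbb{CP}^{N-1}$, which is Eguchi-Hanson for $N=2$.

\section{Instanton dynamics}\label{sec:Scattering}
In this section, we set $v=0$ and study a family of head-on collisions. We first reduce the problem to geodesic motion on a surface, then describe the outcomes, and finally prove that description.

\subsection{A negatively curved geodesic surface}\label{subsec:Surface}
Let $\Gamma=\diag(1,-1,i,\dots,i)$, and consider the following transformations of the data:
\begin{itemize}
\item[(i)] $(B_{2},J)\to(-B_{2},-J)$;
\item[(ii)] $(B_{i},I,J)\to(-\sigma_{3}B_{i}\sigma_{3},\ \sigma_{3}I\Gamma,\ \Gamma^{-1}J\sigma_{3})$;
\item[(iii)] complex conjugation of all entries.
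\end{itemize}
Each preserves \eqref{eq:ADHM} and \eqref{eq:Flat}, so their common fixed set is totally geodesic in $\cN$. On it, $B_{2}=J=0$, the matrix $B_{1}$ is real and off-diagonal, and $I$ is real with only $I_{11}$ and $I_{22}$ non-zero. Using \eqref{eq:Trace}, we may write
\begin{equation}\label{eq:Ansatz}
B_{1}=\frac{\sqrt\zeta}{2}\begin{pmatrix}0&x+y\\x-y&0\end{pmatrix},\qquad
I_{11}=\sqrt{2\zeta}\,\sin\frac{\varphi}{2},\qquad I_{22}=\sqrt{2\zeta}\,\cos\frac{\varphi}{2}.
\end{equation}
Then $[B_{1},B_{1}^{\dagger}]=\zeta xy\,\sigma_{3}$ and $II^{\dagger}=\zeta(1-\cos\varphi\,\sigma_{3})$. The vectors $\xi_{\mu}$ have fixed directions and $\ud q\,q^{\dagger}$ is real and diagonal, so $\theta_{0}=\theta=0$ and the fixed set is horizontal. We obtain a totally geodesic isometric immersion into $\cM$ of the surface
\begin{equation}\label{eq:Sigma}
\boxed{\;\Sigma=\{(x,y,\varphi)\in\mathbb{R}^{3}:\ xy=\cos\varphi\},\qquad
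\ud s^{2}=\frac{\zeta}{2}\left(\ud x^{2}+\ud y^{2}+\ud\varphi^{2}\right).\;}
\end{equation}
The noncommutativity enters only as an overall scale. We drop the factor $\zeta/2$ for the rest of this section.

The eigenvalues of $B_{1}$, which give the instanton positions in a complex plane, are
\begin{equation*}
\pm\tfrac12\sqrt{\zeta(x^{2}-y^{2})} .
\end{equation*}
Large $|x|$ thus describes two instantons far apart on the real axis, and large $|y|$ two instantons far apart on the imaginary axis. Since $J=0$, both have minimal size. For large $|x|$, the rows of $I$ in an eigenbasis of $B_{1}$ tend to $\sqrt\zeta\,(\sin\frac\varphi2,\pm\cos\frac\varphi2)$, whose normalised overlap is $-\cos\varphi$. Hence $\varphi$ measures the relative gauge orientation: the instantons are parallel at $\varphi=0,\pi$ and orthogonal at $\varphi=\pi/2$.

The gradient of $F=xy-\cos\varphi$ is $(y,x,\sin\varphi)$, and its squared length
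\begin{equation*}
D=x^{2}+y^{2}+\sin^{2}\varphi
\end{equation*}
does not vanish on $\Sigma$. So $\Sigma$ is smooth and complete. Its Gaussian curvature is
\begin{equation}\label{eq:Curv}
\frac{\nabla F^{\mathrm T}\operatorname{adj}(\operatorname{Hess}F)\nabla F}{D^{2}}
=\frac{-2xy\cos\varphi-\sin^{2}\varphi}{D^{2}}=-\frac{1+\cos^{2}\varphi}{D^{2}}<0 .
\end{equation}
The geodesic equations are
\begin{equation}\label{eq:Geo}
(\ddot x,\ddot y,\ddot\varphi)=\lambda\,(y,x,\sin\varphi),\qquad
\lambda=-\frac{2\dot x\dot y+\dot\varphi^{2}\cos\varphi}{D}.
\end{equation}
We take all geodesics to have unit speed.

\subsection{Head-on collisions}\label{subsec:HeadOn}
We first construct the incoming states. For $x>0$, a geodesic may be sought as a graph $\varphi(x)$. With $p=x\varphi'$, the equations \eqref{eq:Geo} become $\varphi''=x^{-4}\Psi$, where
\begin{equation*}
\Psi=\frac{(2\cos\varphi+2p\sin\varphi-p^{2}\cos\varphi)(\sin\varphi-x^{-2}p\cos\varphi)}{1+x^{-2}\sin^{2}\varphi+x^{-4}\cos^{2}\varphi}.
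\end{equation*}
For $\alpha\in[0,\pi]$, consider the integral equations
\begin{equation*}
\varphi(x)=\alpha+\int_{x}^{\infty}(s-x)s^{-4}\Psi\,\ud s,\qquad p(x)=-x\int_{x}^{\infty}s^{-4}\Psi\,\ud s .
\end{equation*}
For $x\ge1$ and $|p|\le1$, the function $\Psi$ is bounded and Lipschitz in $(\varphi,p)$, and the two kernels have integrals $1/(6x^{2})$ and $1/(3x^{2})$. The right-hand sides therefore define a contraction in the supremum norm on $x\ge x_{0}$, for $x_{0}>1$ large enough. The solution depends continuously on $\alpha$, and satisfies $\varphi=\alpha+O(x^{-2})$ and $\varphi'=O(x^{-3})$.

Let $\gamma_{\alpha}(t)$ be the complete geodesic that travels inwards along this graph and reaches $x=x_{0}$ at $t=0$. As $t\to-\infty$, it has $x=|t|+O(1)$, $\varphi\to\alpha$ and $\dot\varphi\to0$. It describes two instantons approaching head-on along the real axis, with relative orientation $\alpha$ and no initial internal motion. Three members of the family are elementary. The curves $\gamma_{0}$ and $\gamma_{\pi}$ are branches of the hyperbolae $xy=\pm1$, and give right-angled scattering. The curve $\gamma_{\pi/2}$ is the line $y=0$, $\varphi=\pi/2$, on which the instantons pass through each other.

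Next, we need a criterion for escape. The numerator of $\lambda$ in \eqref{eq:Geo} is at most $1$ in modulus, while $D\ge x^{2}$ and $|y|\le1/|x|$. Hence
\begin{equation*}
|\ddot x|\le|x|^{-3},
\end{equation*}
and $\dot x^{2}-x^{-2}$ is non-decreasing for as long as $x\dot x>0$. If $x\dot x>1$ at some time, this quantity is positive. Then $|\dot x|$ stays bounded away from zero, $\ddot x$ is integrable, and $\dot x$ has a non-zero limit. If instead $x\dot x\le1$ at all times, then $x^{2}\le x(0)^{2}+2t$ for $t\ge0$. The same statements hold for $y$.

Let $O_{\parallel}$ be the set of $\alpha\in[0,\pi]$ for which $|x|/t$ has a non-zero limit as $t\to+\infty$, so that the instantons leave along their line of approach. Let $O_{\perp}$ be the corresponding set for $|y|/t$, so that they leave at right angles to it. Let $S$ be the set of all remaining $\alpha$. The escape criterion is an open condition, and $|xy|\le1$. Thus $O_{\parallel}$ and $O_{\perp}$ are open and disjoint, $S$ is compact, and
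\begin{equation}\label{eq:Slow}
|x|+|y|=O(\sqrt t)\qquad\text{as }t\to+\infty,\text{ for }\alpha\in S .
\end{equation}

Finally, each time that $\sin\varphi=0$ we have $|xy|=1$, and we record the quadrant $1$, $2$, $3$ or $4$ in which $(x,y)$ lies. For $0<\alpha<\pi$, we call the resulting sequence $s_{1},s_{2},\dots$ the itinerary of $\gamma_{\alpha}$. A finite or infinite sequence is admissible if $s_{1}\in\{2,3\}$ and $s_{n+1}\neq s_{n}$ for all $n$. Our result on scattering holds for every $N\ge2$ and $\zeta>0$, and is as follows.
\begin{itemize}
\item[(A)] \emph{The itinerary is a homeomorphism from $S$ onto the space of all infinite admissible sequences. In particular, $S$ is a Cantor set, and $O_{\parallel}\cup O_{\perp}$ is open and dense.}
\item[(B)] \emph{$S$ is the boundary of both $O_{\parallel}$ and $O_{\perp}$. Every neighbourhood of a point of $S$ contains intervals of collinear scattering and intervals of right-angled scattering.}
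\item[(C)] \emph{If the itinerary is infinite and $s_{n+2}\neq s_{n}$ for all $n$, then $\gamma_{\alpha}(t)$ has bounded $x$ and $y$ for $t\ge0$. There are therefore uncountably many $\alpha$ for which the instantons are permanently captured.}
\end{itemize}

\subsection{The structure of the scattering}\label{subsec:Proof}
To prove these statements, we pass to the universal cover $H$ of $\Sigma$, with distance function $d$. By \eqref{eq:Curv}, it has the following standard properties \cite[Chapters II.1, II.2, II.4 and II.8]{BH}.
\begin{itemize}
\item[(H1)] Any two points are joined by a unique geodesic, which is minimising. The distance between two geodesics, each traversed at constant speed, is a convex function of time.
\item[(H2)] Given a geodesic ray and a point, exactly one ray from the point stays at bounded distance from the given ray.
\item[(H3)] Two complete geodesics at bounded distance from each other have the same image, since $H$ contains no flat strip.
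\end{itemize}

The curves on which $\sin\varphi=0$ are fixed by reflections of $\Sigma$, and so are geodesics. We call their lifts to $H$ walls. The walls are disjoint, and cut $H$ into tiles, each isometric to the part $0\le\varphi\le\pi$ of $\Sigma$. This part is a graph over the simply connected region $|xy|\le1$, so each tile is bounded by four walls, one for each quadrant. Distinct walls are at distance at least $2$. Each wall separates $H$, so the tiles are arranged as the vertices of a four-valent tree. By (H1), a geodesic that is not a wall meets each wall at most once, and transversally. Its itinerary describes a path in the tree that never backtracks.

Each tile consists of a compact core $|x|,|y|\le1$ and four arms, $\pm x>1$ and $\pm y>1$. Each arm touches just two walls. Any point of a tile is within distance
\begin{equation}\label{eq:TileDist}
|x|+|y|+\text{const}
\end{equation}
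of the centre $x=y=0$. Indeed, in the arm $x>1$ one may move at fixed $x$ to the line $y=0$, along a path of length less than $\pi$, and then follow that line. The other arms are related to this one by symmetry.

\paragraph{The incoming geodesics.}
The region $x\ge x_{0}$ of $\Sigma$ is a half-plane with coordinates $(x,\varphi)$. We fix one lift $U\subset H$ of it, and use this to lift the $\gamma_{\alpha}$. Then $\gamma_{0}$ and $\gamma_{\pi}$ are walls $1$ and $4$ of a tile $T_{0}$. Any two of the $\gamma_{\alpha}$ stay at bounded distance as $t\to-\infty$, so by (H2) they are disjoint. For $\alpha\neq\beta$, the distance between $\gamma_{\alpha}(t)$ and $\gamma_{\beta}(t)$ is convex, and by (H3) it is unbounded as $t\to+\infty$. Hence there is a $c>0$, depending on $\alpha$ and $\beta$, with
\begin{equation}\label{eq:Diverge}
d(\gamma_{\alpha}(t),\gamma_{\beta}(t))\ge ct\qquad\text{for large }t .
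\end{equation}

We claim that the $\gamma_{\alpha}$ fill the region $\Omega\subset H$ between $\gamma_{0}$ and $\gamma_{\pi}$. From an interior point of $\Omega$, draw the ray that stays at bounded distance from the incoming end of $\gamma_{0}$. By (H2), it meets neither $\gamma_{0}$ nor $\gamma_{\pi}$, so it eventually lies in the strip $0<\varphi<\pi$ of $U$. By the intermediate value theorem, applied in $\alpha$ at fixed $x$, every point of this strip lies on some $\gamma_{\alpha}$. By (H2) again, the ray is part of that $\gamma_{\alpha}$, which proves the claim.

\paragraph{Finite itineraries.}
Starting from $T_{0}$, a finite admissible sequence $s$ determines a path in the tree, and hence a last wall $W_{s}$, which lies in the interior of $\Omega$. The itinerary of $\gamma_{\alpha}$ begins with $s$ exactly when $\gamma_{\alpha}$ meets $W_{s}$. Let $A_{s}\subset(0,\pi)$ be the set of such $\alpha$.

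By transversality, $A_{s}$ is open and the crossing point depends continuously on $\alpha$. Since the $\gamma_{\alpha}$ are disjoint and fill $\Omega$, the crossing point defines a bijection $A_{s}\to W_{s}\cong\mathbb{R}$. A continuous injection from an open subset of $\mathbb{R}$ to $\mathbb{R}$ is an open map, so this is a homeomorphism. Thus $A_{s}$ is an open interval $(\alpha_{-},\alpha_{+})$, and as $\alpha\to\alpha_{\pm}$ the crossing point tends to the two ends of $W_{s}$.

Fix a point $o$ of $W_{s}$. By convexity, the segment of $\gamma_{\alpha}$ from $\gamma_{\alpha}(0)$ to the crossing point stays within distance $d(\gamma_{\alpha}(0),o)$ of the segment of $W_{s}$ from $o$ to that point. Their lengths differ by at most the same amount, which is bounded uniformly in $\alpha$. In the limit, $\gamma_{\alpha_{-}}(t)$ and $\gamma_{\alpha_{+}}(t)$ stay at bounded distance from the two halves of $W_{s}$, traversed at unit speed. Along one half $|x|/t\to1$, and along the other $|y|/t\to1$. We conclude that
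\begin{equation}\label{eq:Endpoints}
\text{one endpoint of $A_{s}$ lies in $O_{\parallel}$ and the other lies in $O_{\perp}$.}
\end{equation}
The closed interval $[\alpha_{-},\alpha_{+}]$ is connected, so it is not covered by these two disjoint open sets. Hence $S\cap A_{s}$ is non-empty. It is also compact, because the endpoints are not in $S$.

\paragraph{Infinite itineraries.}
Let $\alpha\in S$. If its itinerary were finite, $\gamma_{\alpha}$ would eventually stay in one tile. Then \eqref{eq:Slow} and \eqref{eq:TileDist} would give $d(\gamma_{\alpha}(0),\gamma_{\alpha}(t))=O(\sqrt t)$, whereas this distance equals $t$. So the itinerary is an infinite admissible sequence. Every such sequence arises: its initial segments $s$ give nested non-empty compact sets $S\cap A_{s}$, which have a common point.

Suppose that two different points $\alpha,\beta\in S$ have the same itinerary. The two geodesics then cross the same walls, at times $t_{n}\to\infty$ and $t_{n}'\to\infty$. By \eqref{eq:Slow} and \eqref{eq:TileDist},
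\begin{equation*}
d_{n}:=d(\gamma_{\alpha}(t_{n}),\gamma_{\beta}(t_{n}'))=O\big(\sqrt{t_{n}}+\sqrt{t_{n}'}\,\big).
\end{equation*}
The triangle inequality gives $|t_{n}-t_{n}'|\le d_{n}+d(\gamma_{\alpha}(0),\gamma_{\beta}(0))$. Hence $t_{n}'/t_{n}\to1$ and $d(\gamma_{\alpha}(t_{n}),\gamma_{\beta}(t_{n}))=O(\sqrt{t_{n}})$, which contradicts \eqref{eq:Diverge}.

The itinerary is therefore a bijection from $S$ to the infinite admissible sequences. It is continuous because the $A_{s}$ are open, and so is a homeomorphism because $S$ is compact. This proves (A).

For (B), the boundaries of $O_{\parallel}$ and $O_{\perp}$ lie in $S$, since these sets are open and disjoint. Conversely, by (A), any interval around a point of $S$ contains three distinct points of $S$. Choose an initial segment $s$ of the itinerary of the middle point that is not shared by the outer two. Then $A_{s}$ lies between the outer points, and by \eqref{eq:Endpoints} our interval meets both $O_{\parallel}$ and $O_{\perp}$.

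For (C), consider two successive passages between walls, $s_{n}\to s_{n+1}\to s_{n+2}$. If neither meets the core of its tile, each lies in a single arm. They share a point, so the two arms are mirror images in the wall $s_{n+1}$. An arm touches only two walls, and so $s_{n+2}=s_{n}$. Under the hypothesis of (C), therefore, at least one of any two successive passages meets a core. The cores of adjacent tiles touch. If $\delta$ is the diameter of a core, visits to successive cores are then at distance at most $3\delta$, and by (H1) they are at most $3\delta$ apart in time. Between such visits,
\begin{equation}\label{eq:Bounded}
|x|,\ |y|\le1+3\delta .
\end{equation}
There are two choices for each new label, so there are uncountably many such sequences. By (A), they all occur. This proves (C).

\subsection{Bound orbits}\label{subsec:Bound}
The same argument gives orbits that are bounded in both time directions. Take a two-sided sequence in which any three consecutive labels are distinct, and a corresponding chain of tiles. Join the centres of tiles $-n$ and $n$ by a geodesic segment. These segments cross the prescribed walls and obey \eqref{eq:Bounded}, with uniformly bounded times between crossings. A subsequence therefore converges to a complete geodesic with the given itinerary.

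The data \eqref{eq:Ansatz} are periodic under $\varphi\to\varphi+4\pi$, so we now identify $\varphi$ modulo $4\pi$. Let $\cB$ be the set of unit tangent vectors to all geodesics with itineraries of this kind. It is invariant and bounded. It is also closed, since crossings are transversal and the times between them are bounded above and below. The itinerary maps the return map to the walls continuously onto a shift with $12\cdot2^{n-2}$ words of length $n\ge2$, whose entropy is $\log2$. As the return times are bounded, the flow on $\cB$ has positive topological entropy.

The immersion into $\cM$ is boundedly finite-to-one on compact sets, and so preserves entropy. \emph{The geodesic flow of two noncommutative U$(N)$ instantons therefore has a compact invariant set of positive topological entropy.} The curvature \eqref{eq:Curv} is bounded away from zero along $\cB$, so $\cB$ is a hyperbolic set for the flow on the surface \cite[Section 17.6]{KH}.

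\subsection{Relation to non-Abelian vortices}
The locus $B_{2}=J=0$ is the matrix model of non-Abelian vortices proposed by Hanany and Tong \cite{HananyTong}. It contains $\Sigma$, so (A)--(C) also hold for that model. Hashimoto and Tong \cite{HashimotoTong} showed that two such vortices turn through a right angle when their positions coincide, except at one special point of the moduli space. On $\Sigma$, these events are the crossings of $|x|=|y|$, and the special point is $x=y=0$. Our result is consistent with theirs: the instantons can return and collide again, and the final direction records the parity of the number of right-angled turns. A dependence of the scattering angle on relative orientation was found in \cite{Eto} for the field theory vortex metric. That metric differs from the quotient metric, and we make no claim about it here.

\section{Dyonic instantons}\label{sec:Dyonic}
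In this section, we restore the Higgs expectation value. We calculate the potential on the full moduli space, and then show that the orbits of \secref{subsec:Bound} have dyonic counterparts.

\subsection{The potential}
We evaluate \eqref{eq:General} on the vector $\ud q=iq\Phi$, $\ud X_{a}=\ud Z=0$. The one-forms $\theta_{0}$ and $\theta$ take the values
\begin{equation*}
f_{0}=\tr(q\Phi q^{\dagger}),\qquad f=\tr(\sigma q\Phi q^{\dagger}),
\end{equation*}
and the potential in \eqref{eq:Lag} is
\begin{equation}\label{eq:Potential}
\boxed{\;V=\frac12\left(\|q\Phi\|^{2}-\frac{f_{0}^{2}}{R}-\Big(f-\frac{f_{0}w}{R}\Big)^{\mathrm T}\Lambda^{-1}\Big(f-\frac{f_{0}w}{R}\Big)\right).\;}
\end{equation}
With \eqref{eq:Chart}, \eqref{eq:ChartSol}, \eqref{eq:Lambda} and \eqref{eq:EP}, this is an explicit function of the free coordinates, for all $N$ and all $v$. It is independent of $Z$ and $u$.

On $\Sigma$ we have $R=2\zeta$, $w=(0,0,-2\zeta\cos\varphi)$ and $G=\frac\zeta2\diag(x^{2},y^{2},0)$. So $\Lambda$ is diagonal, with $\Lambda_{33}=2\zeta D$, and
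\begin{equation*}
V|_{\Sigma}=\frac{\zeta(v_{1}-v_{2})^{2}}{4}\,\frac{(x^{2}+y^{2})\sin^{2}\varphi}{x^{2}+y^{2}+\sin^{2}\varphi}.
\end{equation*}
The transformations (i)--(iii) of \secref{subsec:Surface} preserve $V$, so motion that starts tangent to $\Sigma$ remains on it. Such motion carries no electric charge.

\subsection{Chaotic dyonic orbits}
To include charge, we impose only (i) and (ii). The four entries $(B_{1})_{12}$, $(B_{1})_{21}$, $I_{11}$ and $I_{22}$ are then complex, subject to two real constraints. At such a point, (ii) fixes all variations of these entries and reverses the off-diagonal gauge directions, so the two are orthogonal. Dividing by the diagonal gauge group gives a four-manifold $\mathcal{Z}$, which is immersed in $\cM$ and preserved by the dynamics \eqref{eq:Lag}. On $\mathcal{Z}$, a common shift of $v_{1}$ and $v_{2}$ is a gauge transformation, so $V$ is $(v_{1}-v_{2})^{2}$ times a fixed smooth function.

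Phase rotations of $B_{1}$ and of $I_{11}$ generate a two-torus of symmetries of $\mathcal{Z}$, which we take to act effectively. Their conserved momenta are the angular momentum $\ell$ and the electric charge $Q$. The torus acts freely wherever all four entries are non-zero.

On $\Sigma$, the entries vanish only on the walls and on the geodesics $x=\pm y$. The latter have itineraries $\dots1313\dots$ and $\dots2424\dots$, so they do not belong to $\cB$. Every orbit in $\cB$ therefore passes through points where the torus acts freely. Since the stabiliser of a point in phase space is constant along its orbit, the action is free on $\cB$, and hence on a neighbourhood of $\cB$.

Near $\cB$, the reduced phase spaces at small $(\ell,Q)$ thus form a smooth family of symplectic four-manifolds, with smoothly varying Hamiltonians. Real velocities are orthogonal to the torus orbits, so $T^{*}\Sigma$ lies in the level $\ell=Q=0$. Its map to the reduced space is symplectic, and so is a local diffeomorphism by dimension. When $v_{1}=v_{2}$, the image of $\cB$ is therefore a compact hyperbolic set of positive entropy in an energy level of the reduced flow.

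We now scale lengths by $\sqrt\zeta$, and scale time so that the energy $\cE>0$ takes the value it has on $\cB$. The reduced flow then depends only on
\begin{equation}\label{eq:Params}
\frac{\zeta(v_{1}-v_{2})^{2}}{\cE},\qquad\frac{\ell}{\sqrt{\zeta\cE}},\qquad\frac{Q}{\sqrt{\zeta\cE}} .
\end{equation}
A compact hyperbolic set of a flow persists, up to orbit equivalence, under any sufficiently $C^{1}$-small perturbation \cite[Section 18.2]{KH}. Orbit equivalence preserves positivity of the entropy for flows without fixed points. The preimage of the perturbed set in the unreduced phase space is a compact torus bundle over it, whose entropy is at least as large. We conclude that \emph{there is an $\eta>0$, independent of $N$ and $\zeta$, such that whenever the quantities \eqref{eq:Params} are smaller than $\eta$ in modulus, the dyonic system has a compact invariant set of positive topological entropy with energy $\cE$, angular momentum $\ell$ and electric charge $Q$.} The conditions involve only ratios, so they can be met with arbitrarily small velocities and $v$, as the Manton approximation requires.

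\section{Conclusion and Outlook}\label{sec:Summary}
We have solved the charge two noncommutative ADHM constraints for all U$(N)$ with $N\ge2$. The solution \eqref{eq:Solution}--\eqref{eq:ChartSol} gives the metric \eqref{eq:Metric} and the potential \eqref{eq:Potential} in $8N$ free coordinates, which cover the moduli space apart from a set of measure zero. The forms \eqref{eq:General} and \eqref{eq:Potential} remain valid on that set. For U$(2)$, this completes the calculation begun in \cite{IS} and continued in \cite{SRF}. We have also shown that the outcome of a head-on collision of minimal-size instantons is governed by a Cantor set of relative orientations. This set is the same for every $\zeta>0$. The effect is nevertheless a noncommutative one, since at $\zeta=0$ the instantons involved have zero size and lie in the singular locus.

Several questions remain. Our scattering results concern a symmetric family of collisions, and we have not determined how much of the structure survives for larger instantons or non-zero impact parameter. The metric \eqref{eq:Metric} makes such generic collisions accessible to direct study. It would also be interesting to know the Hausdorff dimension of $S$, and whether the bound orbits give rise to resonances in the quantum mechanics on the moduli space. Finally, the cofactor equation relies on the traceless part of the gauge algebra being three-dimensional, so a different idea will be needed at charge three.

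\end{document}
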